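# Conservation Laws for Evolutionary Parabolic Equations: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** McMillan proved that the conservation laws of a scalar second-order evolutionary parabolic equation involve at most second derivatives, and that a non-trivial conservation law forces the equation to be of Monge–Ampère type. I derive both theorems from one identity: the Euler operator annihilates the product of the equation with the characteristic. Differentiating this identity on the equation gives the order bound, by a shortened form of an argument of Igonin. Differentiating it off the equation gives an explicit Monge–Ampère form and a conserved current of second order.

## 1 Introduction

Since Noether, conservation laws have been studied through their characteristics [10]. These are the generating functions of Vinogradov's $\mathcal C$-spectral sequence [13], which Bryant and Griffiths carried over to exterior differential systems [3]. A basic question about a class of equations is how many derivatives a characteristic can involve.

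For second-order evolutionary parabolic equations the answer is two, and only Monge–Ampère equations have non-trivial conservation laws. This was proved by Bryant and Griffiths in one space variable [4], by Clelland in two [5], and by McMillan in any number [9]. McMillan's proof rests on the equivalence problem studied in [8]. It uses refined coframings of the infinite prolongation, two spectral sequences and two weight filtrations.

There is a parallel literature in coordinates. In one space variable, order bounds for evolution equations of even order are classical; see [6] and the references in [12]. Popovych and Samoilenko [11] treat the second-order case directly, and show that a conservation law makes the equation fractional linear in $u_{xx}$. In several variables the closest work is that of Igonin [7]. His Theorems 1 and 6, specialized to the present equations, bound the order of the characteristic by two. After the translation in Corollary 4.2 below, this already yields McMillan's first theorem. Igonin does not treat the order of the current or the Monge–Ampère property.

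In this paper I prove both of McMillan's theorems by elementary calculus. Let $F=u_t-G$ be the equation, $Q$ a characteristic and $E$ the Euler operator. Everything follows from the identity $E(QF)=0$ and one rule for differentiating in the highest derivatives.

For the order bound, the idea is that the two leading terms of the adjoint equation add rather than cancel. This is Igonin's idea, and I claim only a shorter execution of it. The adjoint operator is left in divergence form, so it need not be expanded and its coefficients need not be estimated. The calculation then takes one line. The larger saving is that the same identity and the same rule replace the equivalence problem in the second theorem. That step ends with the description of second-order null Lagrangians by minors, which is due to Ball, Currie and Olver [2] and to Anderson and Duchamp [1]. I include a short proof of it.

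Section 2 fixes notation and states the rule, and Section 3 derives the identity. Section 4 proves the following, which contains Theorems 1.1 and 8.1 of [9].

**Theorem 1.1.** *The characteristic of any conservation law of an evolutionary parabolic equation depends only on $t,x,u,u_i,u_{ij}$. The defining function of the law, in the sense of [9], is a function on the manifold of $2$-jets of solutions.*

Section 5 proves the following, which contains Theorems 1.2 and 8.2 of [9].

**Theorem 1.2.** *If $Q$ is the characteristic of a conservation law of $u_t=G$, then $Q$ and $QG$ are linear combinations of minors of the spatial Hessian, with coefficients depending on $t,x,u,u_i$. In particular, the equation is of Monge–Ampère type wherever $Q\neq0$.*

It also shows that every conservation law is locally represented by a current of order at most two.

## 2 Background

The independent variables are $x^0=t$ and $x=(x^1,\dots,x^n)$. Indices $a,b,c,d$ run from $0$ to $n$, indices $i,j,k,l$ run from $1$ to $n$, and repeated indices are summed. All functions are smooth and depend on finitely many jet coordinates $x^a,u_I$, where $I$ is a string of indices. The arguments are local and take place on coordinate boxes.

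For a function $f$, let $f^I$ denote the coefficients, symmetric in the entries of $I$, in
$$df=f_{x^a}\,dx^a+\sum_I f^I\,du_I .$$
The function has *order at most $m$* if $f^I=0$ for $|I|>m$. The total derivatives and the Euler operator are
$$D_af=f_{x^a}+\sum_I f^Iu_{Ia},\qquad E(f)=\sum_I(-D)_If^I ,$$
where $(-D)_I=(-1)^{|I|}D_I$. The Euler operator annihilates total divergences [10, Theorem 4.7].

**Definition 2.1.** An equation is *evolutionary parabolic* if in suitable local coordinates it reads
$$F:=u_t-G(t,x,u,u_i,u_{ij})=0$$
and its symbol $g(\xi)=G^{ij}\xi_i\xi_j$ is definite.

Let $M_0$ be the hypersurface $F=0$ in the space of $2$-jets. Let $M$ be its infinite prolongation, on which every $D_IF$ vanishes. Call a function *spatial* if it involves no derivative of $u$ in $t$. Repeated substitution of $D_IG$ for $u_{0I}$ gives each function on $M$ a unique spatial expression.

**Definition 2.2.** A current $(J^0,\dots,J^n)$ is *conserved* if $D_aJ^a=0$ on $M$. It is *trivial* if $J^a=D_bW^{ab}$ on $M$ for some $W^{ab}=-W^{ba}$. A *conservation law* is a conserved current modulo trivial ones.

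This is the degree $n$ characteristic cohomology of [3, 9], written in coordinates.

For $\xi\in\mathbb R^{n+1}$ and $I=a_1\dots a_m$, put $\xi_I=\xi_{a_1}\cdots\xi_{a_m}$. Define the derivation
$$\delta_mf=\sum_{|I|=m}f^I\xi_I .$$
Thus $\delta_2G=g$. The polynomial $\delta_mf$ vanishes identically in $\xi$ exactly when $f^I=0$ for all $|I|=m$.

**Lemma 2.3.** *If $f$ has order at most $m$, then $D_If$ has order at most $m+|I|$, and*
$$\delta_{m+|I|}D_If=\xi_I\,\delta_mf. \tag{2.1}$$

*Proof.* Up to terms of order at most $m$, the function $D_af$ equals $\sum_{|I|=m}f^Iu_{Ia}$. Hence $\delta_{m+1}D_af=\xi_a\delta_mf$. Now iterate. ∎

## 3 The characteristic of a conservation law

Write a conserved current as $(\rho,\sigma^1,\dots,\sigma^n)$ with spatial components. Its *characteristic* is the spatial function $Q=E(\rho)$. A trivial current has $\rho=D_iW^{0i}$, so $Q$ depends only on the conservation law.

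The following is standard [10]. The proof is included for completeness.

**Proposition 3.1.** *There is a current $J$, equal to $(\rho,\sigma)$ on $M$, such that $D_aJ^a=QF$ on jet space. Consequently*
$$E(QF)=0, \tag{3.1}$$
*and $Q$ satisfies the adjoint equation*
$$Q_t+\sum_IQ^ID_IG+D_iD_j(G^{ij}Q)-D_i(G^iQ)+G_uQ=0. \tag{3.2}$$

*Proof.* The expression $D_t\rho+D_i\sigma^i=\rho_t+\sum_I\rho^Iu_{0I}+D_i\sigma^i$ becomes zero when each $u_{0I}$ is replaced by $D_IG$. Therefore
$$D_t\rho+D_i\sigma^i=\sum_I\rho^ID_IF=QF+D_i\gamma^i .$$
The last step is integration by parts, and each $\gamma^i$ is a combination of the $D_IF$. Taking $J=(\rho,\sigma-\gamma)$ proves the first claim, and (3.1) follows.

By the product rule,
$$E(QF)=-D_tQ-\sum_I(-D)_I(G^IQ)+\sum_I(-D)_I(Q^IF).$$
On $M$ the last sum vanishes and $D_tQ=Q_t+\sum_IQ^ID_IG$. This gives (3.2). ∎

## 4 The order of a conservation law

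**Theorem 4.1.** *Every spatial solution $Q$ of (3.2) has order at most two. In particular, so does the characteristic of every conservation law.*

*Proof.* Suppose that $Q$ has order at most $m$, where $m\ge3$. Then $Q^I$, $G^{ij}Q$ and $G^iQ$ also have order at most $m$. So every term of (3.2) has order at most $m+1$, except possibly $D_iD_j(G^{ij}Q)$ and the terms $Q^ID_IG$ with $|I|=m$. Apply $\delta_{m+2}$ and use (2.1):
$$0=\sum_{|I|=m}Q^I\xi_I\,\delta_2G+\xi_i\xi_j\,\delta_m(G^{ij}Q)=2g\,\delta_mQ .$$
The last equality holds because $G^{ij}$ has order at most $2<m$. At each point $g$ is a non-zero polynomial in $\xi$, so $\delta_mQ=0$. Hence $Q$ has order at most $m-1$, and descending induction finishes the proof. ∎

The proof uses only that the matrix $(G^{ij})$ is nowhere zero.

It remains to express the result in the language of [9]. There a conservation law is replaced by its differential, which is a horizontally closed $(n+1)$-form $\Phi$ in the contact ideal, taken modulo horizontally exact forms. Fix a parabolic coframing $\theta_\varnothing,\theta_a,\omega^a,\dots$ of $M_0$, and let $\omega_{(a)}$ be the signed product of the $\omega^b$ with $b\ne a$. The *defining function* $A$ is the coefficient in a representative
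$$\Phi\equiv A\big(\theta_i\wedge\omega_{(i)}-\theta_\varnothing\wedge\omega_{(0)}\big)+b_i\,\theta_\varnothing\wedge\omega_{(i)}, \tag{4.1}$$
where the $b_i$ are functions on $M$. Here and below, forms are taken modulo products of two contact forms. Formula (4.1) is used only as the definition of $A$.

**Corollary 4.2.** *The defining function $A$ of a differentiated conservation law factors through $M_0$. For the differential of a law with characteristic $Q$, one has $Q=hA$, where $h$ is a nowhere vanishing function on $M_0$.*

*Proof.* For spatial $I$, let $\vartheta_I=du_I-u_{Ii}\,dx^i-(D_IG)\,dt$ on $M$, and write $\vartheta=\vartheta_\varnothing$. The total derivatives act on these forms by $D_i\vartheta_I=\vartheta_{Ii}$ and $D_t\vartheta=\sum_IG^I\vartheta_I$, and they commute. For a contact form $\alpha=\sum_Ic^I\vartheta_I$, put
$$\chi(\alpha)=\sum_I(-D)_Ic^I .$$
Then $\chi$ annihilates spatial divergences, and $\alpha-\chi(\alpha)\vartheta$ is a spatial divergence.

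Write $\Phi\equiv\alpha\wedge\nu_0+\beta^i\wedge\nu_i$, where $\nu_a$ is the contraction of $dx^0\wedge\dots\wedge dx^n$ with $\partial/\partial x^a$. Let $Z=\chi(\alpha)$. Horizontal closedness of $\Phi$ says that $D_t\alpha+D_i\beta^i=0$. Hence
$$0=\chi(D_t\alpha)=\chi\big(D_t(Z\vartheta)\big)=D_tZ+\sum_I(-D)_I(G^IZ).$$
This is (3.2), so $Z$ has order at most two by Theorem 4.1. As the fibers of $M\to M_0$ are connected, $Z$ is a function on $M_0$.

In a parabolic coframing, $\theta_\varnothing$ is a non-zero multiple of $\vartheta$. Modulo contact forms, $\omega^0$ spans the kernel of the symbol, so it is a non-zero multiple of $dt$. Every $\omega_{(i)}$ contains the factor $\omega^0$. Reducing (4.1) modulo $dt$ therefore gives $\alpha=hA\vartheta$, where $h$ is a nowhere vanishing function on $M_0$ determined by the coframing. Thus $A=Z/h$ factors through $M_0$.

Finally, adding a horizontally exact form to $\Phi$ changes $\alpha$ by a spatial divergence, and so does not change $Z$. The differential of $\rho\,\nu_0+\sigma^i\nu_i$ has $\alpha=\sum_I\rho^I\vartheta_I$, for which $Z=Q$. ∎

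This proves Theorem 1.1.

## 5 Conservation laws and Monge–Ampère equations

For subsets $R,S\subseteq\{1,\dots,n\}$ of equal size, let $H_{RS}$ be the corresponding minor of $(u_{ij})$, with $H_{\varnothing\varnothing}=1$. The following lemma is known [1, 2]. Superscript pairs denote successive derivatives in the entries of a symmetric matrix, with the convention of Section 2.

**Lemma 5.1.** *Let $f$ be a smooth function on a convex open set of symmetric $n\times n$ matrices, and suppose that*
$$f^{ij,kl}+f^{ik,jl}+f^{il,jk}=0. \tag{5.1}$$
*Then $f$ is a polynomial, and is the following linear combination of minors:*
$$f(P)=\sum_{r=0}^n\frac{2^r}{r!\,(r+1)!}\,f^{i_1j_1,\dots,i_rj_r}(0)\,\det\big(P_{i_pj_q}\big)_{p,q\le r}.$$

*Proof.* Let $T$ be the tensor of $r$-th derivatives of $f$ at any point. It satisfies (5.1) in any two of its index pairs. Contracting with a symmetric matrix $P$, and suppressing the other pairs, gives
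$$T^{il,kj}P_{kl}=-\tfrac12\,T^{ij,kl}P_{kl}. \tag{5.2}$$
Put $\Delta_r=\det(P_{i_pj_q})_{p,q\le r}$. Expansion along the last row gives
$$\Delta_r=P_{i_rj_r}\Delta_{r-1}-\sum_{q<r}\big(P_{i_rj_r}\Delta_{r-1}\big)_{j_q\leftrightarrow j_r}.$$
Contract this with $T$. In the $q$-th term of the sum, exchange the names of $j_q$ and $j_r$ and apply (5.2). The result is
$$T^{i_1j_1,\dots,i_rj_r}\Delta_r=\Big(1+\frac{r-1}2\Big)\big(T^{i_1j_1,\dots,i_rj_r}P_{i_rj_r}\big)\Delta_{r-1}.$$
The contracted tensor has the same symmetries as $T$, so by induction
$$T^{i_1j_1,\dots,i_rj_r}\Delta_r=\frac{(r+1)!}{2^r}\,T(P,\dots,P).$$
Since $\Delta_{n+1}=0$, all derivatives of $f$ of order $n+1$ vanish. So $f$ is a polynomial of degree at most $n$, and (5.1) extends to all symmetric matrices. The stated formula is now Taylor's formula at $0$. ∎

**Theorem 5.2.** *Let $Q$ be the characteristic of a conservation law. Locally there are smooth functions $B_{RS},C_{RS}$ of $t,x,u,u_i$ such that*
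$$Q\,(u_t-G)=\sum_{R,S}\big(B_{RS}\,u_t-C_{RS}\big)H_{RS}. \tag{5.3}$$
*Wherever $Q\ne0$, equivalently $A\neq 0$, the system $M_0$ has a Monge–Ampère deprolongation.*

*Proof.* By Theorem 4.1, $L=QF$ has order at most two. Equation (3.1) reads
$$D_aD_bL^{ab}-D_aL^a+L_u=0.$$
Applying $\delta_4$ and using (2.1) gives $L^{ab,cd}\xi_a\xi_b\xi_c\xi_d=0$ for all $\xi$. That is,
$$L^{ab,cd}+L^{ac,bd}+L^{ad,bc}=0. \tag{5.4}$$
This holds for every value of $u_t$, and $L=Qu_t-QG$. So $Q$ and $QG$ each satisfy (5.1) as functions of $(u_{ij})$. Lemma 5.1 gives (5.3), with coefficients smooth in the remaining variables.

On the $(2n+3)$-dimensional contact manifold of $1$-jets, define
$$\Upsilon=dt\wedge\sum_{R,S}\pm\big(B_{RS}\,u_t-C_{RS}\big)\bigwedge_{i\in R}du_i\wedge\bigwedge_{j\notin S}dx^j .$$
Choose the signs so that $\Upsilon$ restricts to $L\,dx^0\wedge\dots\wedge dx^n$ on $1$-jet graphs. The $2$-jets are the Legendrian planes on which $dx^0\wedge\dots\wedge dx^n\neq0$, and $\Upsilon$ vanishes on such a plane exactly when $QF=0$. So where $Q\ne0$, the system $M_0$ is locally the prolongation of the Monge–Ampère system generated by the contact form and $\Upsilon$. ∎

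This proves Theorem 1.2. Identity (5.4) also bounds the order of the current. The proof uses the usual homotopy formula and the algebraic Poincaré lemma. The latter states that, on a box centered on the zero section, a current whose total divergence vanishes identically has the form $D_bW^{ab}$ with $W^{ab}=-W^{ba}$ [10, Theorem 4.24 and Section 5.4].

**Corollary 5.3.** *Near any point of $M$, a conservation law is represented by a current whose components are functions on $M_0$. If $Q$ vanishes near the point, the law is trivial there.*

*Proof.* Subtracting a polynomial from $u$ preserves the form of the equation. So assume that all coordinates $u_I$ in use vanish at the given point. Let $f_\lambda$ denote $f$ with each $u_I$ replaced by $\lambda u_I$. This operation commutes with total derivatives. Integration by parts and $E(L)=0$ give
$$\frac{d}{d\lambda}L_\lambda=D_a\Big(u\,(L^a)_\lambda+u_b\,(L^{ab})_\lambda-u\,(D_bL^{ab})_\lambda\Big).$$
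The third-order part of $D_bL^{ab}$ is $L^{ab,cd}u_{bcd}$, which vanishes by (5.4). So the expression in parentheses has order at most two.

Integrate over $0\le\lambda\le1$. At $\lambda=0$, the function $L_\lambda$ depends only on $(t,x)$, so it is the $t$-derivative of a function of $(t,x)$. It follows that $L=D_aK^a$ for a current $K$ of order at most two, and $K$ may be taken to be zero if $Q=0$. With $J$ as in Proposition 3.1, $D_a(J^a-K^a)=0$ identically. By the algebraic Poincaré lemma, $J-K$ is trivial. ∎

**Example 5.4.** The equation $u_t=-1/\det(u_{ij})$ is parabolic where $(u_{ij})$ is positive definite. Take $\rho=u\det(u_{ij})/(n+1)$. The cofactor matrix of a Hessian is divergence free, so $Q=E(\rho)=\det(u_{ij})$. On solutions, $D_t\rho$ differs from $QG=-1=-D_1x^1$ by a spatial divergence, so $\rho$ is a conserved density. Thus the bound of Theorem 4.1 is attained in every dimension.

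Here (5.3) reads $QF=u_t\det(u_{ij})+1$. In fixed coordinates, therefore, the coefficients of the Monge–Ampère form must be allowed to depend on $u_t$, as they may in a deprolongation.
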